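# ON FLOER HOMOLOGY AS THE SPACE OF GROUND STATES OF A POSITIVE HAMILTONIAN

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A Hamiltonian $H=\{Q,Q^\dagger\}$ is constructed for the monopole TQFT on an arbitrary rational homology three-sphere. Its superpotential is an explicit polynomial in finitely many modes of the gauge and spinor fields. It is proved that $H$ is essentially self-adjoint and non-negative, that it has an energy gap, and that its ground states represent the BRST cohomology. For all large cutoffs and every value of the coupling, the ground states are shown to be the monopole Floer groups with their absolute grading. A single sublevel set of the same polynomial gives the Seiberg-Witten Floer homotopy type. For Seifert manifolds the ground states also give the framed instanton homology.

## 1 Introduction

Atiyah [1] and Witten [2] proposed that the Floer groups [3] of a three-manifold $Y$ are the vacua of a quantum field theory. The proposal asks for a nilpotent charge $Q$ and a positive inner product such that

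$$
H=\{Q,Q^\dagger\},\qquad \ker H\;\cong\;\ker Q/\operatorname{im}Q\;\cong\;HF^*(Y). \tag{1.1}
$$

The first isomorphism requires control of the spectrum of $H$ near zero. The second depends on the behaviour of the states at large fields.

Gianvittorio and Restuccia [4] treated the problem of positivity in the $SU(2)$ theory. They used a non-covariant gauge fixing and a time reversal operation which exchanges fields and momenta. They obtained a formally positive Hamiltonian and, following [2], interpreted its BRST cohomology as the Floer groups. No operator domains or spectral estimates were given.

The second isomorphism in (1.1) does not hold for the Fock states of that construction. On polynomials in their fields $A_i,C_1,C_{1i},C_{11}$ the charge acts by

$$
\hat\delta A_i=C_{1i}-\mathcal D_iC_1,\qquad \hat\delta C_1=C_{11}+\tfrac12C_1\times C_1 . \tag{1.2}
$$

If the right hand sides are used as generators in place of $C_{1i}$ and $C_{11}$, this becomes a Koszul differential, whose cohomology consists of the constants. This is the known acyclicity of the Weil algebra [5]. It gives one class for every $Y$, whereas Floer's groups vanish for $S^3$ and have rank two for the Poincaré sphere.

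Later work has approached (1.1) from several sides. Frenkel, Losev and Nekrasov [6] described the states in a limit where the Hamiltonian is no longer self-adjoint. For the monopole theory [7], the abelian low energy description of Donaldson-Witten theory, the Floer groups were constructed by Kronheimer and Mrowka [8]. Manolescu [9] defined a Floer homotopy type as the Conley index of a finite dimensional flow, and Lidman and Manolescu [10] proved that its homology agrees with [8]. Semi-infinite cycles were developed by Lipyanskiy [11]. One may put an inner product on a Floer complex, or pose a boundary value problem on an index pair, but either choice presupposes information about the flow lines. We know of no earlier proof of (1.1), for a Floer theory of three-manifolds, with a Hamiltonian written directly in terms of the action.

In finite dimensions the model for (1.1) is Witten's deformation of the de Rham complex [12]. Its Hodge theory was extended to circle actions on closed manifolds in [13]. On non-compact manifolds, Farber and Shustin [14] and Dai and Yan [15] related it to the cohomology relative to a sublevel set. The $L^2$ theorem of [15] concerns Morse functions, at large coupling, whose Hessian is controlled by the square of the gradient. Our superpotential does not satisfy these hypotheses, so we prove directly what we need.

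In this paper we prove both isomorphisms in (1.1) for the monopole theory on every rational homology sphere. The Hamiltonian is a Schrödinger operator with polynomial coefficients on a vector space, and it needs no boundary conditions and no generic perturbation. The result holds at every coupling, and there is an energy gap which is uniform in the ghost number. The main new point is a truncation of the action which keeps the Weitzenböck bound at all field strengths.

The gauge group of our theory is $U(1)$, with one charged spinor. We do not construct the Hamiltonian of the pure $SU(2)$ theory, and instanton groups are reached only through the comparison theorems quoted in section 7. The cutoffs are finite. The ground states are shown to be independent of them, but no continuum limit of the excited states is claimed.

## 2 The action and its regularization

Let $Y$ be a closed connected oriented three-manifold with $b_1(Y)=0$, metric $g$ and spin$^c$ structure $\mathfrak s$. We use the conventions of [8], but write gauge fields as real one-forms. Let $\nabla$ be a spin$^c$ connection with flat determinant and $D$ its Dirac operator. For a one-form $b$ we put

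$$
\nabla_b=\nabla+ib,\qquad D_b=D+\rho(b),
$$

where the Hermitian endomorphism $\rho(b)$ is $i$ times Clifford multiplication. The current $q=q(\phi)$ of a spinor is defined pointwise by $\langle b,q\rangle=\frac12\langle\phi,\rho(b)\phi\rangle$, so that $|q|=\frac12|\phi|^2$. The Weitzenböck formula and gauge invariance give

$$
D_b^2+\rho(*db)=\nabla_b^*\nabla_b+\tfrac14\,\mathrm{scal}, \tag{2.1}
$$

$$
\langle q,d\zeta\rangle=\operatorname{Re}\langle D_b\phi,i\zeta\phi\rangle \tag{2.2}
$$

for every real function $\zeta$. Inner products and the norm $\|\cdot\|$ are those of $L^2(Y)$ unless stated otherwise. We write $\sigma=\frac14\max|\mathrm{scal}|$.

Let $\pi$ be the projection onto coclosed one-forms. On them $\ell=*d$ is invertible, and $\lambda_0$ denotes the smallest absolute value of its eigenvalues. We define $\xi=\xi(\phi)$ by

$$
d\xi=(1-\pi)q,\qquad \int_Y\xi=0 .
$$

In Coulomb gauge the fields are $x=(a,\phi)$ with $d^*a=0$, and the residual gauge group $U(1)$ rotates $\phi$. The Chern-Simons-Dirac action is $\frac12\langle a,\ell a\rangle+\frac12\langle\phi,D_a\phi\rangle$. Its quadratic part is given by $L=\ell\oplus D$, which we also use to define Sobolev norms.

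We introduce three cutoffs $M,k,N$, with $k$ an integer. Let $P$ project one-forms onto the eigenforms of $\ell$ with eigenvalues in $[-M,M]$. Let $p_N$ be the spectral projection of $L$ for $[-N,N]$, and $V$ its range. We take $N>M$, with $\pm N$ not eigenvalues. For $b=Pa$, let $b_\pm$ be the components in the positive and negative eigenspaces of $\ell$, and set

$$
\tau_\pm=\left(\|b_\pm\|^2/k\right)^k,\qquad \tau=\tau_+-\tau_- .
$$

The superpotential is the $U(1)$ invariant polynomial on $V$

$$
W(a,\phi)=\tfrac12\langle a,\ell a\rangle+\tfrac12\langle\phi,D_{Pa}\phi\rangle+\tfrac12\,\tau(Pa)\,\|\phi\|^2 . \tag{2.3}
$$

The last term tends to zero on bounded sets as $k\to\infty$, together with its derivatives. It takes over at large gauge fields, where truncating the spinors spoils (2.1).

The cutoffs are always chosen in the order

$$
M\ge M_0(Y,g),\qquad k\ge k_0(M),\qquad N\ge N_0(M,k). \tag{2.4}
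$$

The thresholds are fixed in sections 4 and 7.

## 3 BRST charge, time reversal operation and Hamiltonian

Let $K=(0,i\phi)$ generate the residual gauge group, and let $u$ be its ghost for ghost, of degree two. We take from [4] the idea of treating this variable as a creation operator. Thus $u^\dagger=\partial_u$, and $u^j$ has squared norm $j!$.

We consider a gauged theory, $\varepsilon=1$, and a framed theory, $\varepsilon=0$. Their states of degree $\nu$ are complex valued forms:

$$
\mathcal H^\nu=\bigoplus_{p+2j=\nu}u^j\,L^2\Omega^p(V)^{U(1)}\quad(\varepsilon=1),\qquad \mathcal H^\nu=L^2\Omega^\nu(V)\quad(\varepsilon=0).
$$

Let $\mathcal H$ be the Hilbert sum over $\nu$. For a coupling $t>0$ we define

$$
Q=d+t\,dW\wedge-\varepsilon\,u\,\iota_K,\qquad Q^\dagger=d^*+t\,\iota_{\nabla W}-\varepsilon\,\partial_u\,K^\flat\wedge . \tag{3.1}
$$

Both are nilpotent on these states. Moreover $e^{tW}Qe^{-tW}=d-\varepsilon u\iota_K$ contains no metric. With $\psi^i=dx^i\wedge$, the Hamiltonian is

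$$
\begin{aligned}
H=\{Q,Q^\dagger\}&=H_0+\varepsilon\left[\,|K|^2u\partial_u+K^\flat\wedge\iota_K-\partial_u\,dK^\flat\wedge-\,u\,(dK^\flat\wedge)^\dagger\right],\\
H_0&=-\Delta+t^2|\nabla W|^2+t\,\partial_i\partial_jW\,[\psi^i,\psi^{j\dagger}] .
\end{aligned} \tag{3.2}
$$

It is first defined on test states, by which we mean smooth compactly supported states polynomial in $u$.

In the framed theory the inner product comes from a time reversal, as suggested in [2]. Reversing the orientation of $Y$ changes the signs of $\ell$, $D$, $\rho$ and $\tau$, and hence that of $W$. The bilinear pairing $\int_V\alpha\wedge\beta$ between states of $Y$ and of $-Y$ is BRST invariant. The operation $T\beta=*\bar\beta$ takes states of $Y$ to states of $-Y$, and $Q^\dagger$ to $\pm Q$. The positive inner product is $\int_V\alpha\wedge T\beta$.

Let $V^-\subset V$ be the span of the modes with non-positive eigenvalue, and let $n=n(Y,\mathfrak s,g)\in\mathbb Q$ be the spectral correction of [9]. We count ghost number from the filled sea of negative modes:

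$$
\mathrm{gh}=\nu-\dim_{\mathbb R}V^--2n . \tag{3.3}
$$

The following sections prove the result below.

**Theorem.** *Let the cutoffs satisfy (2.4) and let $t>0$.*

*(a) In both theories $H$ is essentially self-adjoint and has discrete spectrum in each ghost number. There is $\gamma>0$ such that its spectrum on the whole of $\mathcal H$ lies in $\{0\}\cup[\gamma,\infty)$.*

*(b) The maximal extension of $Q$ is nilpotent and has closed range. Each of its cohomology classes contains exactly one ground state.*

*(c) For every $m$,*

$$
\ker H\big|_{\mathrm{gh}=m}\cong
\begin{cases}\check{HM}{}^{\,m}(Y,\mathfrak s;\mathbb C),&\varepsilon=1,\\[2pt] \widetilde{HM}{}^{\,m}(Y,\mathfrak s;\mathbb C),&\varepsilon=0,\end{cases} \tag{3.4}
$$

*where the right hand sides are the duals of the "to" and "tilde" monopole Floer homology groups.*

*(d) For large $\Lambda$, the $U(1)$ equivariant Seiberg-Witten Floer homotopy type is*

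$$
\mathrm{SWF}(Y,\mathfrak s)\simeq\Sigma^{-n\mathbb C}\,\Sigma^{-V^-}\big(V/\{W\le-\Lambda\}\big). \tag{3.5}
$$

## 4 Large field behaviour of the superpotential

We first show that a fixed finite set of gauge modes detects the current of any nearly harmonic spinor. There are $M_0$, $c_0>0$ and $0<\delta\le1$, depending only on $(Y,g)$, such that for $M\ge M_0$ and all smooth $b$ and $\phi$

$$
\|\nabla_b\phi\|^2\le(\sigma+12)\|\phi\|^2,\quad \|D_b\phi\|\le\delta\|\phi\|\quad\Longrightarrow\quad\|Pq\|\ge c_0\|\phi\|^2 . \tag{4.1}
$$

To see this, take $\|\phi\|=1$. The Kato and Sobolev inequalities bound $\phi$ in $L^6$, independently of $b$. Since $|\nabla q|\le C|\phi||\nabla_b\phi|$, the currents are bounded in $W^{1,3/2}$ and so lie in a compact subset of $L^2$. Hence $\|(\pi-P)q\|\to0$ uniformly as $M\to\infty$. Next, (2.2) with $\zeta=\xi$ gives

$$
\|d\xi\|^2\le\|D_b\phi\|\,\|\phi\|_{L^3}\|\xi\|_{L^6}\le C\delta\|d\xi\|,
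$$

so $\|(1-\pi)q\|\le C\delta$. Finally $\|q\|\ge\frac12\mathrm{vol}(Y)^{-1/2}$, and we call this number $2c_0$. For large $M$ and small $\delta$ we have $\|(1-P)q\|\le c_0$, which proves (4.1).

We now fix $M\ge M_0$ and prove that

$$
\|\ell a\|^2+\|\phi\|^2\le C(1+E),\qquad E=\|\nabla W\|^2, \tag{4.2}
$$

on all of $V$, with $C$ independent of $k$ and $N$ in the range (2.4). With $b=Pa$, the gradient is

$$
\nabla W=(\ell a+J,\,B\phi),\qquad J=Pq+\tfrac12\|\phi\|^2\nabla\tau,\qquad B=p_ND_bp_N+\tau .
$$

Put $S=\tau_++\tau_-$, and let $\tau'$ be the derivative of $\tau$ in the direction $\ell b$. The relative sign in $\tau$ makes both terms increase in this direction, so that

$$
\tau'\ge2k\lambda_0S,\qquad 2\langle\ell a,J\rangle=2\langle\ell b,q\rangle+\tau'\|\phi\|^2 . \tag{4.3}
$$

Suppose first that $S\ge1$. Then $\|b\|^2\le2kS^{1/k}\le 2kS^2$. All norms on the range of $P$ are equivalent, so $2|\langle\ell b,q\rangle|\le C_M\sqrt k\,S\|\phi\|^2$. For large $k$, (4.3) gives

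$$
2\langle\ell a,J\rangle\ge\|\phi\|^2\qquad(S\ge1). \tag{4.4}
$$

Thus $E\ge\|\ell a\|^2+\|\phi\|^2$ in this region.

Suppose now that $S\le1$, so that $|\tau|\le1$ and $\|b\|^2\le2k$. For $\phi$ in the range of $p_N$, the elliptic estimate for $D$ gives

$$
\|(1-p_N)D_b\phi\|\le N^{-1}\|D\rho(b)\phi\|\le C_{M,k}N^{-1}\left(\|D_b\phi\|+\|\phi\|\right).
$$

We take $N$ so large that $C_{M,k}N^{-1}\le\delta/8$. Then

$$
\|D_b\phi\|\le2\|B\phi\|+2\left(|\tau|+\delta/8\right)\|\phi\| , \tag{4.5}
$$

and in particular $\|D_b\phi\|^2\le8\|B\phi\|^2+11\|\phi\|^2$. We expand $\|\ell a+J\|^2+\|D_b\phi\|^2$ using (2.1) and (4.3). The terms $\langle\ell b,q\rangle$ cancel, as in the usual energy identity [8], and we obtain

$$
\|\ell a\|^2+\|J\|^2+\tau'\|\phi\|^2+\|\nabla_b\phi\|^2\le8E+(\sigma+11)\|\phi\|^2 . \tag{4.6}
$$

It therefore suffices to bound $\phi\neq0$ under the assumption $E\le(\delta/8)^2\|\phi\|^2$. In that case the right hand side of (4.6) is at most $(\sigma+12)\|\phi\|^2$. Hence $\tau'\le\sigma+12$ and $S\le C/k$. Since

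$$
\|\nabla\tau_\pm\|=2\sqrt k\,\tau_\pm^{\,1-1/(2k)},
$$

for large $k$ we have $|\tau|\le\delta/8$ and $\|\nabla\tau\|\le c_0$. By (4.5) and (4.6) both hypotheses of (4.1) hold, and so $\|J\|\ge\frac12c_0\|\phi\|^2$. Inserting this in (4.6) bounds $\|\phi\|$ by a constant. This proves (4.2).

From here to the end of section 6 all cutoffs are fixed, and constants may depend on them and on $t$. We write $|\cdot|$ for the Euclidean norm on $V$, put $\langle x\rangle=(1+|x|^2)^{1/2}$, and reserve $\|\cdot\|$ for the norm of states.

We need an invariant smooth vector field $X$ on $V$ with

$$
|X|+|\nabla X|\le C\langle x\rangle,\qquad XW\ge c|x|^2-C,\qquad c>0. \tag{4.7}
$$

Let $\chi(b)\ge0$ be smooth, compactly supported and equal to one on $\{S\le1\}$. If $J=0$ and $B\phi=0$ at some $(b,\phi)$ with $\phi\ne0$, then $\nabla W=(\ell b,0)$ at $(b,r\phi)$ for every $r$, contradicting (4.2). By homogeneity in $\phi$ and compactness,

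$$
|J|^2+|\phi|^2|B\phi|^2\ge c|\phi|^4\qquad\text{on }\operatorname{supp}\chi .
$$

For a constant $A>0$ we set

$$
X=(\ell a,0)+A\chi(b)\left(\frac{J}{1+|\phi|^2},\,B\phi\right).
$$

The first bound in (4.7) is immediate, and

$$
XW=|\ell a|^2+\langle\ell a,J\rangle+A\chi\left[\frac{|J|^2+\langle\ell b,J\rangle}{1+|\phi|^2}+|B\phi|^2\right].
$$

On the support of $\chi$ the bracket is at least $c|\phi|^2-C$. Where $S\ge1$, the second bound in (4.7) follows from (4.4). Where $S\le1$ we have $\langle\ell a,J\rangle\ge-C|\phi|^2$, and it follows on taking $A$ large.

## 5 Positivity of the Hamiltonian and the energy gap

In each degree $H$ is $-\Delta$ plus a smooth Hermitian matrix potential. On test states,

$$
(w,Hw)=\|Qw\|^2+\|Q^\dagger w\|^2\ge0 .
$$

Essential self-adjointness follows by the usual cutoff argument. If $w\in\mathcal H^\nu$ is a weak solution of $(H+1)w=0$, it is smooth. Let $\chi_R(x)=\chi_1(x/R)$ be a radial cutoff equal to one on $|x|\le R$. Then

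$$
\|\chi_Rw\|^2\le(\chi_Rw,(H+1)\chi_Rw)=\big\||\nabla\chi_R|\,w\big\|^2\to0 ,
$$

so $w=0$.

Confinement follows from Cartan's formula in the form

$$
\{Q,\iota_X\}=\mathcal L_X+t\,XW .
$$

We take its expectation value in a test state. The symmetric part of $\mathcal L_X$ is an operator of order zero, bounded pointwise by $C|\nabla X|$. Thus (4.7) gives

$$
tc\,\|\langle x\rangle w\|^2-C\|\langle x\rangle^{1/2}w\|^2\le C\|\langle x\rangle w\|\left(\|Qw\|+\|Q^\dagger w\|\right).
$$

Consequently

$$
\|\langle x\rangle w\|^2\le C\left[(w,Hw)+\|w\|^2\right], \tag{5.1}
$$

with $C$ independent of the degree. Together with local ellipticity and Rellich's theorem, this shows that $H$ has compact resolvent in each degree.

Let $\bar Q$ act on all $w$ for which $Qw$, taken as a distribution, is square integrable. It is closed and nilpotent. The operator $\bar Q\bar Q^*+\bar Q^*\bar Q$ is self-adjoint [16] and extends $H$, so it is the closure of $H$.

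The framed theory has finitely many degrees, so it has a gap. In the gauged theory we must exclude eigenvalues which tend to zero as $\nu\to\infty$. A positive eigenvalue in degree $\nu$ also occurs in degree $\nu+1$ or $\nu-1$. Let $n_-$ be the number of negative gauge modes in $V$. It is then enough to bound $H$ away from zero for large $\nu$ with $\nu-n_-$ odd.

Suppose instead that there are unit test states $w_\nu$ with $(w_\nu,Hw_\nu)\to0$, along a sequence of such degrees $\nu\to\infty$. In (3.2) the operators $H_0$ and $K^\flat\wedge\iota_K$ are non-negative, $u\partial_u\ge(\nu-\dim V)/2$, and the last two terms have norm $O(\sqrt\nu)$. Since $|K|=|\phi|$, we obtain

$$
\big\||\phi|\,w_\nu\big\|^2=O(\nu^{-1/2}). \tag{5.2}
$$

For $\nu>\dim V$, the substitution $u^j/\sqrt{j!}\mapsto1$ identifies $\mathcal H^\nu$ and $\mathcal H^{\nu\pm1}$ with the invariant forms of the corresponding parity. The operators $u$ and $\partial_u$ become $\mu+O(\nu^{-1/2})$, where $\mu=\sqrt{\nu/2}$. We compare $Q$ with

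$$
Q_\mu=d+t\,dW_0\wedge-\mu\,\iota_K,\qquad W_0=\tfrac12\langle a,\ell a\rangle .
$$

The operator $\{Q_\mu,Q_\mu^\dagger\}$ is a sum of the two kinds of oscillator found in [12].

The gauge modes contribute a non-negative operator, which is at least $2t\lambda_0$ unless their form degree is $n_-$. Each complex spinor mode $z=z_1+iz_2$ contributes

$$
-\Delta+\mu^2|z|^2-2\mu\left(dz_1\wedge dz_2\wedge+\text{adjoint}\right).
$$

This is non-negative, and is at least $2\mu$ on odd forms. When $\nu-n_-$ is odd, either the gauge degree differs from $n_-$ or some spinor mode has odd degree. Therefore

$$
\{Q_\mu,Q_\mu^\dagger\}\ge2\min(t\lambda_0,\mu) \tag{5.3}
$$

on the forms under consideration.

On the support of $\chi_R$, the differences $Q-Q_\mu$ and $Q^\dagger-Q^\dagger_\mu$ are of order zero and bounded by $C_R|\phi|$. By (5.1) and (5.2), as $\nu\to\infty$ with $R$ fixed,

$$
\|\chi_Rw_\nu\|^2\ge1-C/R^2,\qquad \|Q_\mu\chi_Rw_\nu\|+\|Q_\mu^\dagger\chi_Rw_\nu\|\le C/R+o(1).
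$$

For large $R$ this contradicts (5.3).

We have proved part (a) of the theorem. The gap makes $H$ boundedly invertible on the complement of its kernel, and so

$$
\mathcal H=\ker H\oplus\operatorname{im}\bar Q\oplus\operatorname{im}\bar Q^* ,
$$

with both ranges closed. This proves part (b).

## 6 The BRST cohomology

We show in this section that, for large $\Lambda$,

$$
H^\nu(\bar Q)\cong
\begin{cases}H^\nu_{U(1)}(V,\{W\le-\Lambda\};\mathbb C),&\varepsilon=1,\\ H^\nu(V,\{W\le-\Lambda\};\mathbb C),&\varepsilon=0.\end{cases} \tag{6.1}
$$

We work one degree at a time and put $\omega=e^{tW}w$. The charge becomes $d_\varepsilon=d-\varepsilon u\iota_K$. Its domain $\mathcal A$ consists of the $\omega$ such that $\omega$ and $d_\varepsilon\omega$ are square integrable for the measure $e^{-2tW}dx$.

We shall use three times the following fact. If an operator $h$ of degree $-1$ preserves a complex and a subcomplex, and $1-\{d_\varepsilon,h\}$ maps the first into the second, then the inclusion is an isomorphism in cohomology. Indeed $h$ contracts the quotient.

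Let $F_s$ be the flow of $-X$, which is complete by (4.7). The operators $h_s=\int_0^s\iota_XF_{s'}^*\,ds'$ commute with $U(1)$ and anticommute with $\iota_K$. They satisfy

$$
\{d_\varepsilon,h_s\}=1-F_s^* . \tag{6.2}
$$

Put $v=tXW-2(\dim V)|\nabla X|$, so that $v\ge c|x|^2-C$. Gronwall's inequality for $dF_s$ and its determinant gives the pointwise bound

$$
e^{-tW(x)}|F_s^*\omega|(x)\le\exp\left(-\int_0^sv(F_{s'}x)\,ds'\right)|\det dF_s(x)|^{1/2}\,\big(e^{-tW}|\omega|\big)(F_sx). \tag{6.3}
$$

The determinant disappears from $L^2$ norms on changing variables. We also have

$$
|\log\langle F_sx\rangle-\log\langle x\rangle|\le Cs .
$$

For $s\le1$ the exponential in (6.3) is therefore at most $Ce^{-cs\langle x\rangle^2}$.

Let $\mathcal A_1\subset\mathcal A$ consist of the forms for which $\omega$ and $d_\varepsilon\omega$ remain square integrable after multiplication by any power of $\langle x\rangle$. The last bound shows that $F_1^*$ maps $\mathcal A$ into $\mathcal A_1$. Since $\langle x\rangle e^{-cs\langle x\rangle^2}\le Cs^{-1/2}$, it also shows, with (6.2), that $h_1$ preserves both complexes. Hence $\mathcal A_1$ and $\mathcal A$ have the same cohomology.

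Choose $\Lambda$ so large that $XW\ge1$ on $\{|W|\ge\Lambda\}$. The sets $\{W<\lambda\}$ with $|\lambda|\ge\Lambda$ are then forward invariant. A trajectory segment contained in $\{|W|\ge\Lambda\}$ spends a bounded time in any given ball, because $W$ is bounded on that ball. Outside a large ball, $v$ exceeds any given constant. Along such a segment we therefore have, for every $r\geq0$,

$$
\langle x\rangle^r\exp\left(-\int_0^sv(F_{s'}x)\,ds'\right)\le C_r\,e^{-s}\langle F_sx\rangle^r . \tag{6.4}
$$

For $\omega\in\mathcal A_1$ it follows that $h_\infty\omega$ converges on $\{W<-\Lambda\}$ with all polynomial weights, and that $\{d_\varepsilon,h_\infty\}=1$ there. Let $\beta$ be a smooth function of $W$ equal to one for $W\le-\Lambda-2$ and to zero for $W\ge-\Lambda-1$. Since $d\beta$ grows polynomially, $\beta h_\infty$ preserves $\mathcal A_1$, and

$$
1-\{d_\varepsilon,\beta h_\infty\}=(1-\beta)-d\beta\wedge h_\infty .
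$$

The right hand side takes values in the subcomplex $\mathcal A_2$ of forms on whose support $W$ is bounded below. Forward invariance shows that $\beta h_\infty$ preserves $\mathcal A_2$. Hence $\mathcal A_2$ has the same cohomology as $\mathcal A_1$.

Next let $U=\{W<\Lambda\}$. If $\omega\in\mathcal A_2$ vanishes on $U$, then $F_s^*\omega$ is nonzero at $x$ only when the whole segment from $x$ to $F_sx$ lies in $\{W\ge\Lambda\}$. By (6.4), $h_\infty$ contracts the complex of such forms. We may therefore replace $\mathcal A_2$ by the complex $\mathcal R$ of its restrictions to $U$.

Finally, let $\mathcal R_{\rm loc}\supset\mathcal R$ consist of the forms on $U$ which, together with their differentials, are locally square integrable, and on whose support $W$ is bounded below. The operator $h_1$ preserves both complexes. For $\omega\in\mathcal R_{\rm loc}$, the form $F_1^*\omega$ is defined on the neighbourhood $F_1^{-1}(U)$ of $\bar U$. Its support meets $\bar U$ in a compact set, because

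$$
W(x)-W(F_1x)\ge c|x|^2-C .
$$

After multiplication by an invariant cutoff it has compact support and is unchanged on $U$. Thus $F_1^*$ maps $\mathcal R_{\rm loc}$ into $\mathcal R$, and these two complexes have the same cohomology.

No growth condition remains in $\mathcal R_{\rm loc}$. Smooth forms and locally square integrable forms with locally square integrable differential both give fine resolutions of the constant sheaf. So we may replace $\mathcal R_{\rm loc}$ by its smooth subcomplex. For $\varepsilon=1$ this follows on averaging over $U(1)$ and filtering by powers of $u$.

By the theorems of de Rham and Cartan, the cohomology is the direct limit of the ordinary, or equivariant, cohomology of $(U,\{W<\lambda\})$ as $\lambda\to-\infty$. The flow $F_s$ identifies each of these groups with that of $(V,\{W\le-\Lambda\})$. This proves (6.1).

## 7 Relation to Floer homology theory

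We return to the norms of section 2. For $0\le\theta\le1$ define

$$
\kappa=P+\theta(\pi-P),\qquad c_\theta(a,\phi)=\left(\kappa q,\ \rho(\kappa a)\phi+i\theta^2\xi\phi\right),
$$

and consider the equation

$$
\dot x=-Lx-c_\theta(x). \tag{7.1}
$$

At $\theta=1$ this is the Seiberg-Witten flow in Coulomb gauge. On $V$ we have

$$
\nabla W=L+p_Nc_0+\nabla\left(\tfrac12\tau\|\phi\|^2\right).
$$

We use the following published results. For large $R$, and then large $N$, the $H^5$ ball of radius $2R$ in $V$ is an isolating neighbourhood for the flow of $-L-p_Nc_1$. If $I_N$ is its equivariant Conley index, then

$$
\mathrm{SWF}(Y,\mathfrak s)=\Sigma^{-n\mathbb C}\Sigma^{-V^-}I_N \tag{7.2}
$$

is an invariant of $(Y,\mathfrak s)$; see [9] and [10, Chapter 3]. By [10, Theorem 1.2.1 and Corollary 1.2.2] there are isomorphisms of absolutely graded groups

$$
\widetilde H^{U(1)}_*(\mathrm{SWF})\cong\check{HM}_*,\qquad \widetilde H_*(\mathrm{SWF})\cong\widetilde{HM}_* . \tag{7.3}
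$$

The Conley index is constant along a family of flows with a common isolating neighbourhood [17].

To apply this, we show that there is $R$, independent of $\theta$, $k$ and $N$, such that

$$
\sup_s\|x(s)\|_{H^5}\le R \tag{7.4}
$$

for every $H^5$ bounded trajectory $x(s)$, $s\in\mathbb R$, of (7.1) or of $-\nabla W$.

Consider first (7.1). Put $b=\kappa a$ and

$$
f_\theta=\tfrac12\langle a,\ell a\rangle+\tfrac12\langle\phi,D_b\phi\rangle,\qquad E=\|\nabla f_\theta\|^2 .
$$

By (2.1),

$$
E=\|\ell a\|^2+\|\kappa q\|^2+\|\nabla_b\phi\|^2+\tfrac14\int_Y\mathrm{scal}\,|\phi|^2 .
$$

If $E\le\delta^2\|\phi\|^2$, then (4.1) applies. Since $\|\kappa q\|\ge\|Pq\|$, it gives $c_0^2\|\phi\|^4\le(\sigma+1)\|\phi\|^2$. Thus (4.2) holds for $f_\theta$ too, uniformly in $\theta$. By (2.2), along (7.1),

$$
\frac{d}{ds}f_\theta=-E-\theta^2\|d\xi\|^2\le-E .
$$

Now let $f$ be either $f_\theta$ or $W$. Since $f=\frac12\langle a,\ell a\rangle+\frac12\langle\phi,\nabla_\phi f\rangle$, (4.2) gives $|f|\le C(1+E)$. On a bounded trajectory $\int E\,ds$ is finite, so $E\le1$ at sequences of times tending to $\pm\infty$. Hence $\int E\,ds\le C$ with a uniform constant. Each unit time interval then contains a point where $E\le C$, and there $\|x\|\le C$. The term $i\xi\phi$ is orthogonal to $\phi$, so $\|x\|$ changes at a rate at most $\sqrt E$. We conclude that

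$$
\sup_s\|x(s)\|\le C . \tag{7.5}
$$

To gain derivatives we use the estimate, valid for bounded $x$, $r\ge0$ and $0\le\alpha<1$,

$$
\sup_s\|x\|_{H^{r+\alpha}}\le C\left(\sup_s\|\dot x+Lx\|_{H^r}+\sup_s\|x\|\right). \tag{7.6}
$$

It follows by integrating the positive modes from $-\infty$ and the negative modes from $+\infty$, since $|\lambda|^\alpha e^{-|\lambda s|}\le C|s|^{-\alpha}e^{-c|s|}$ for the nonzero eigenvalues of $L$.

For the flow of $-\nabla W$, (7.5) bounds $Pa$ and $Pq$ in every norm. It also bounds $\tau$ and $\nabla\tau$ uniformly in $k$. Thus $\dot x+Lx$ is uniformly bounded in $H^r$ whenever $x$ is, and iteration of (7.6) gives (7.4).

For (7.1) we first need a pointwise bound on $\phi$. Put $\nabla_s=\partial_s+i\theta^2\xi$ and

$$
q_\theta=\theta^2q+(1-\theta^2)Pq .
$$

The equations give $\nabla_s\phi=-D_b\phi$ and $\dot b=-\ell b-\kappa^2q$. Therefore

$$
[\nabla_s,D_b]=\rho(\dot b-\theta^2d\xi)=-\rho(\ell b+q_\theta).
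$$

Combining this with (2.1), we find

$$
\nabla_s^2\phi=\left(\nabla_b^*\nabla_b+\tfrac14\mathrm{scal}+\rho(q_\theta)\right)\phi .
$$

Pointwise on $\mathbb R\times Y$ it follows that

$$
\tfrac12\left(-\partial_s^2+d^*d\right)|\phi|^2\le\sigma|\phi|^2-2\langle q,q_\theta\rangle\le\left(\sigma+|Pq|\right)|\phi|^2 .
$$

Since $P$ has finite rank, $|Pq|\le C_M\|\phi\|^2$, which is bounded by (7.5). The mean value inequality for subsolutions and (7.5) now bound $\phi$ in $L^\infty$.

Hence $c_\theta(x)$ is bounded in $L^2$, and (7.6) bounds $x$ in $H^{0.9}$. For $3/4<r<3/2$, Sobolev multiplication shows that $c_\theta$ takes bounded sets of $H^r$ to bounded sets of $H^{2r-3/2}$. Two further uses of (7.6) give bounds in $H^{1.2}$ and $H^{1.8}$. Beyond $r=3/2$ the space $H^r$ is an algebra, and iteration proves (7.4).

We next join the two flows on $V$ through the negatives of the vector fields

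$$
L+p_Nc_\theta\quad(1\ge\theta\ge0),\qquad L+p_Nc_0+\vartheta\,\nabla\left(\tfrac12\tau\|\phi\|^2\right)\quad(0\le\vartheta\le1). \tag{7.7}
$$

For large $k$ and $N$, the $H^5$ ball of radius $2R$ isolates all of them. The proof is the compactness argument of [9].

If the claim failed, there would be trajectories $x_j$ in the ball, with $k_j,N_j\to\infty$ and $\|x_j(0)\|_{H^5}=2R$. By (7.6), $x_j$ is bounded in $H^{5.5}$ and $\dot x_j$ in $H^{4.5}$. A subsequence converges in $H^5$, locally uniformly in $s$. The terms containing $\tau$ tend to zero, so the limit is a bounded trajectory of (7.1) for some $\theta$. This contradicts (7.4). The same argument shows that smoothing the edge of $p_N$, as is done in [9, 10], does not change the index.

It follows that $I_N$ is the Conley index of $-\nabla W$ in this ball. By (7.4), the invariant set in the ball is the set $Z$ of all bounded trajectories of $-\nabla W$.

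It remains to compute the index of $Z$. Let $\eta_s$ be the flow of $-\nabla W/(1+\|\nabla W\|)$, which has the same orbits. Take $\Lambda$ larger than $|W|$ on the critical set, which is compact by (4.2). Define

$$
\mathcal N=\{W\le\Lambda,\ W\circ\eta_1\ge-\Lambda\},\qquad \mathcal E=\{W\le\Lambda,\ W\circ\eta_1\le-\Lambda\}.
$$

By (4.2), $W(x)-W(\eta_1x)\to\infty$ as $x\to\infty$, so $\mathcal N$ is compact. On $Z$ we have $|W|<\Lambda$ at all times, so $Z$ lies in the interior of $\mathcal N\setminus\mathcal E$. An orbit leaves $\mathcal N$ only through $\mathcal N\cap\mathcal E$, and it does so immediately because $-\Lambda$ is a regular value. Hence $(\mathcal N,\mathcal N\cap\mathcal E)$ is an index pair for $Z$, and

$$
I_N\simeq\mathcal N/(\mathcal N\cap\mathcal E)=\{W\le\Lambda\}/\mathcal E .
$$

The map induced by $\eta_1$ is a homotopy inverse of the quotient map from $\{W\le\Lambda\}/\{W\le-\Lambda\}$ to this space, the homotopies being given by $\eta_s$. The flow also retracts $V$ onto $\{W\le\Lambda\}$. All these maps are equivariant, so

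$$
I_N\simeq V/\{W\le-\Lambda\}. \tag{7.8}
$$

With (7.2) this proves part (d) of the theorem. Part (c) follows from part (b), (6.1), (7.8) and (7.3), the desuspension in (7.2) being the shift in (3.3).

We finally compare with instanton homology. By [10, Corollary 1.2.4], the framed ground states, summed over the spin$^c$ structures, have the dimension of the Heegaard Floer group $\widehat{HF}(Y;\mathbb C)$. Alfieri, Baldwin, Dai and Sivek [18] proved that this group is isomorphic to the framed instanton homology $I^\#(Y;\mathbb C)$ for boundaries of almost-rational plumbings and for all Seifert rational homology spheres. For these manifolds we obtain an isomorphism of vector spaces

$$
\bigoplus_{\mathfrak s}\ker H\big|_{\varepsilon=0}\cong I^\#(Y;\mathbb C). \tag{7.9}
$$

Baldwin, Li, Sivek and Ye [19, Corollary 1.2] derive the same comparison for all rational homology spheres, conditionally on a recent unrefereed result about knots. Under that condition (7.9) holds in general. The theorem of section 3 does not depend on it.

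## 8 Conclusions

We constructed a positive Hamiltonian for the monopole TQFT on every rational homology sphere, and proved that its ground states, its BRST cohomology and the Floer groups coincide. This establishes, in the abelian theory, the relation which was formally asserted for $SU(2)$ in [2, 4]. The coefficients of the Hamiltonian are determined by finitely many eigenvalues of $*d$ and $D$ and by the triple products of their eigenmodes.

The equivalence of different choices of metric, coupling and cutoffs follows from (3.4): all of them give the same graded space of ground states. The polynomial $W$ also carries the integral and stable homotopy information, since by (3.5) the Floer homotopy type is a desuspension of the quotient of a vector space by one semi-algebraic set.

The construction rests on the cancellation in (4.6), which prevents the fields from escaping to infinity at bounded energy. In the pure $SU(2)$ theory instantons bubble, and no such bound is available. The corresponding Hamiltonian problem for that theory remains open, as does the case $b_1(Y)>0$.

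## References

[1] M. F. Atiyah, *New invariants of 3- and 4-dimensional manifolds*, Proc. Symp. Pure Math. **48** (1988) 285.

[2] E. Witten, *Topological quantum field theory*, Comm. Math. Phys. **117** (1988) 353.

[3] A. Floer, *An instanton-invariant for 3-manifolds*, Comm. Math. Phys. **118** (1988) 215.

[4] R. Gianvittorio and A. Restuccia, *On the QFT relation between Donaldson-Witten invariants and Floer homology theory*, hep-th/9809008.

[5] H. Kanno, Z. Phys. **C43** (1989) 477; J. Kalkman, Comm. Math. Phys. **153** (1993) 447.

[6] E. Frenkel, A. Losev and N. Nekrasov, *Instantons beyond topological theory I, II*, hep-th/0610149 and arXiv:0803.3302.

[7] E. Witten, *Monopoles and four-manifolds*, Math. Res. Lett. **1** (1994) 769.

[8] P. Kronheimer and T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[9] C. Manolescu, *Seiberg-Witten-Floer stable homotopy type of three-manifolds with $b_1=0$*, Geom. Topol. **7** (2003) 889; errata in math/0104024.

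[10] T. Lidman and C. Manolescu, *The equivalence of two Seiberg-Witten Floer homologies*, Astérisque **399** (2018), arXiv:1603.00582.

[11] M. Lipyanskiy, *Geometric cycles in Floer theory*, arXiv:1409.1126.

[12] E. Witten, *Supersymmetry and Morse theory*, J. Diff. Geom. **17** (1982) 661.

[13] M. E. Zadeh and R. Moghadasi, *Analytic approach to $S^1$-equivariant Morse inequalities*, arXiv:1411.7259.

[14] M. Farber and E. Shustin, *Witten deformation and polynomial differential forms*, math/9803136.

[15] X. Dai and J. Yan, *Witten deformation for noncompact manifolds with bounded geometry*, arXiv:2005.04607.

[16] J. Brüning and M. Lesch, *Hilbert complexes*, J. Funct. Anal. **108** (1992) 88.

[17] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS **38**, AMS, 1978; A. Floer, Ergodic Theory Dynam. Systems **7** (1987) 93.

[18] A. Alfieri, J. Baldwin, I. Dai and S. Sivek, *Instanton Floer homology of almost-rational plumbings*, Geom. Topol. **26** (2022) 2237.

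[19] J. Baldwin, Z. Li, S. Sivek and F. Ye, *Sutured instanton homology is isomorphic to sutured Heegaard Floer homology*, arXiv:2612.38353.
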